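\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\vv}{\tilde{v}}
\newcommand{\VV}{\check{\mathbb{V}}}
\newcommand{\ho}{\mathbin{\hat{\otimes}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
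\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\title{\bf Local-global compatibility in the $p$-adic Langlands program for $U(2)$, without residual hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat{H}^0$ be the completed cohomology of a definite unitary group in two variables attached to a CM extension $\K/F$, at a totally split prime $p$. We show that every Hecke eigenspace of $\hat{H}^0$ with irreducible Galois representation $\rho$ is a finite, nonzero sum of copies of $\hat{\otimes}_{v|p}B(\rho_v)$, where $B$ is the $p$-adic local Langlands correspondence. Nothing is assumed about the size of $p$, the reduction of $\rho$, or the local representations $\rho_v$. There is a version for primes which are only partly split. The main step is to show that Colmez's functor, applied to the dual of $\hat{H}^0$, carries an action of the \emph{global} Galois group. As an application we obtain companion forms, one place at a time.
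\end{abstract}

\section{Introduction}

The $p$-adic local Langlands correspondence attaches a unitary Banach representation $B(r)$ of $\GL_2(\Q_p)$ to each two-dimensional $p$-adic representation $r$ of $\Gamma_{\Q_p}$. One expects Hecke eigenspaces in completed cohomology to be built from these representations. The model is Emerton's theorem for modular curves \cite{Em1}.

Chojecki and Sorensen \cite{CS1} took up the case of a definite unitary group in two variables, at a totally split prime $p>3$. For a point $x$ of the eigenvariety they construct a nonzero map from $\hat{\otimes}_{v|p}B(\rho_{x,\vv})$ to the eigenspace of $x$, provided that the \emph{reduction} $\bar{\rho}_x$ is absolutely irreducible at every place above $p$. They point to the lack of a theory of companion forms, as in \cite{BE}, as the obstacle to removing this hypothesis. Their sequel \cite{CS2} gives an isomorphism in families, under the same hypothesis and several more.

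Later work, mostly written for the parallel case of quaternion algebras, goes in two directions. Patching gives an isomorphism when $\bar{\rho}_x$ satisfies the Taylor--Wiles hypothesis and suitable conditions at $p$; see \cite[\S7]{C+} and \cite[\S5]{GN}. On the other hand, Pa\v{s}k\={u}nas \cite[\S5]{Pa2} and Pan \cite[\S3]{Pan} prove a compatibility of pseudo-characters. In Pan's form, completed by \cite{PT} for $p=2,3$, it needs no residual hypothesis, and it determines the eigenspace when every $\rho_{x,\vv}$ is irreducible. When $\rho_{x,\vv}$ is reducible it only restricts the constituents. It does not give the extension class, or even show that both principal series occur; see \cite[\S1.2]{Pa2}.

Here we determine the eigenspace whenever the global representation $\rho_x$ is irreducible. Compared with the works above:
\begin{itemize}
\item There is no condition on $\bar{\rho}_x$, locally or globally, and $p=2,3$ are allowed.
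\item There is no condition on $\rho_{x,\vv}$. It may be split, scalar, or have constituents whose ratio is the cyclotomic character $\epsilon$. The point $x$ need not have finite slope.
\item We get an isomorphism, and we get it at each split place of degree one, whatever the other places above $p$ are.
\end{itemize}

We set up the notation. Let $\K/F$ be a CM extension, $D$ a quaternion algebra over $\K$ with an involution $\star$ of the second kind, and $U=U(D,\star)$ its unitary group over $F$. We assume $U$ is compact at infinity. Let $p$ be any prime. Fix a nonempty set $S$ of places $v|p$ such that $F_v=\Q_p$, $v$ splits in $\K$, and $D$ splits above $v$. A choice of $\vv|v$ identifies $U(F_v)$ with $\GL_2(\Q_p)$. We speak of the \emph{totally split case} when $S$ contains all places above $p$. This is the setting of \cite{CS1}.

The coefficient field $E/\Q_p$ is finite, with integers $\OO$ and uniformizer $\varpi$. We replace it by a finite extension whenever convenient, also in the statements below. For a tame level $K^p$, let $\hat{H}^0(K^p)_E$ be the space of continuous functions $U(F)\backslash U(\A_f)/K^p\to E$, where $\A_f$ denotes the finite adeles of $F$. Let $\T(K^p)$ be its big Hecke algebra. A \emph{point} is a continuous $\OO$-algebra map $x:\T(K^p)\to\bar{E}$; every point of the eigenvariety gives one. It has a kernel $\p_x$, a semisimple Galois representation $\rho_x$ of $\Gamma_\K$, and, taking $E$ large, an eigenspace
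$$\Pi_x=\hat{H}^0(K^p)_E[\p_x].$$
The representation $B(r)$ is defined for every $r$ in Section 3.2.

\begin{thm}\label{main}
Let $x$ be a point.
\begin{itemize}
\item[(a)] If $\rho_x$ is absolutely irreducible, there is a topological isomorphism of $\prod_{v|p}U(F_v)$-representations
$$\Pi_x\simeq\big(\hat{\otimes}_{v\in S}B(\rho_{x,\vv})\big)\ho W_x,$$
where $W_x$ is an admissible unitary Banach representation of $\prod_{v|p,\,v\notin S}U(F_v)$. In the totally split case $0<\dim_EW_x<\infty$.
\item[(b)] If $\rho_x$ is reducible, then in the totally split case there is a nonzero continuous equivariant map $\hat{\otimes}_{v|p}B(\rho_{x,\vv})^{ss}\to\Pi_x$.
\end{itemize}
\end{thm}

The hypothesis of (a) cannot be dropped. The constant functions lie in some $\Pi_x$, whereas $B(r)$ never has $\SL_2(\Q_p)$-invariants. Part (b) is much easier and is included for completeness.

The first application is the counterpart of the theorem of Breuil and Emerton on companion forms. The second computes $W_x$ at de Rham points.

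\begin{thm}\label{app}
In the totally split case, let $x$ be a point with $\rho_x$ absolutely irreducible.
\begin{itemize}
\item[(a)] Suppose $\rho_{x,\vv}^{ss}=\chi_1\oplus\chi_2$ for some $v|p$. The infinite-dimensional constituent of the continuous principal series $\Ind(\chi_1\otimes\chi_2\epsilon^{-1})$ of $U(F_v)$ embeds in $\Pi_x$ if and only if $\chi_1$ is a quotient of $\rho_{x,\vv}$. So if $\chi_1\neq\chi_2$, it embeds for both orderings exactly when $\rho_{x,\vv}$ is split.
\item[(b)] Suppose each $\rho_{x,\vv}$ is de Rham with distinct Hodge--Tate weights. Then $\rho_x$ is automorphic, and
$$\dim W_x={\sum}_{\pi:\,\rho_\pi\simeq\rho_x}m(\pi)\dim(\pi_f^p)^{K^p}.$$
\end{itemize}
\end{thm}

The automorphy in (b) is essentially known; see \cite{Pan} and \cite{Ji}. We do not determine $W_x$ at the other points.

The difficulty in Theorem \ref{main} is that $\hat{H}^0$ has no Galois action, so nothing visibly ties its extension classes to those of $\rho_x$. We construct such an action. Let $M$ be the dual of the unit ball in the part of $\hat{H}^0(K^p)_E$ with a given central character of finite order, and let $\T$ be its Hecke algebra. Let $\VV_S(M)$ be the result of applying Colmez's functor at all $v\in S$. Let $A$ be the image of $\T[\Gamma_\K]$ in $\prod_x\End(\rho_x)$, where $x$ runs over the points of $\T$.

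\begin{thm}\label{action}
The action of $\prod_{v\in S}\Gamma_{\K_{\vv}}$ on $\VV_S(M)$ extends uniquely to a continuous $\T$-linear action of $\prod_{v\in S}\Gamma_\K$ in which each factor acts through $A$. It commutes with $U(F_v)$ for $v|p$, $v\notin S$.
\end{thm}

This statement is integral, and it includes the Eisenstein maximal ideals. The idea is as follows. Where the local Galois representation is irreducible, the local Galois group already generates $A$, so the action exists outside a divisor. Hida theory shows that it has no pole along this divisor. What remains has codimension two, and can be ignored because $M$ is free over an Iwasawa algebra. All the awkward residual and local representations lie in this last locus.

{\it Sources.} The local theory is that of Colmez \cite{Col}, Pa\v{s}k\={u}nas \cite{Pa1} and Pa\v{s}k\={u}nas--Tung \cite{PT}. The density argument of Section 5.2 is Emerton's, in the form given in \cite{CDP,Pa2,Pan}. The generalized matrix algebras of Section 5.4 come from \cite{BC}, and the comparison of dimensions in Section 3.3 is in the spirit of \cite{GN}. Section 6.2 adapts the use of $p$-adic uniformization in the theory of $\mathcal{L}$-invariants \cite{Te,Br}.

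\section{Automorphic Galois representations}

\subsection{Classical points}

Class field theory sends uniformizers to geometric Frobenii, so $\epsilon(a)=a|a|$ on $\Q_p^\times$. We fix an isomorphism $\mathbb{C}\simeq\bar{E}$, and decomposition groups $\Gamma_{\K_{\vv}}\subset\Gamma_\K$. Let $w$ run over the places of $\K$, prime to $p$ and split over $F$, at which $K^p$ is hyperspecial. The compact ring $\T(K^p)$ is topologically generated by the usual operators $T_w^{(1)},T_w^{(2)}$. (Adding the inert places does not change the eigenspaces, by Chebotarev.)

\begin{thm}\label{classical}
\begin{itemize}
\item[(1)] Over $\bar{E}$, the locally algebraic vectors of $\hat{H}^0(K^p)_E$ are
$${\bigoplus}_\pi\, m(\pi)\,(\xi\otimes\pi_p)\otimes(\pi_f^p)^{K^p}.$$
Here $\pi$ runs over the automorphic representations of $U$, and $\xi$ is the algebraic representation given by $\pi_\infty$.
\item[(2)] Each such $\pi$ has a semisimple $\rho_\pi:\Gamma_\K\to\GL_2(\bar{E})$, on which $\mathrm{Frob}_w$ has trace $q_w^{-1}T_w^{(1)}$ and determinant $q_w^{-1}T_w^{(2)}$. For $v\in S$, $\rho_{\pi,\vv}$ is de Rham, and its Frobenius-semisimplified Weil--Deligne representation is $rec(\pi_v\otimes|\det|^{1/2})$. If $\xi_v=\mathrm{Sym}^{k-1}\otimes\det^a$, its Hodge--Tate weights are those of $\epsilon^a\oplus\epsilon^{a+k}$.
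\end{itemize}
\end{thm}

\begin{proof}
See \cite[\S3.2]{Em2} for (1), and \cite[Theorem 3]{CS1} for (2). The results quoted there hold for every $p$.
\end{proof}

Our $\rho_\pi$ is that of \cite{CS1} twisted by $\epsilon$, to match \cite{PT}. We normalize $B(\cdot)$ accordingly, so the Banach representations are the same. By Chebotarev the traces of the $\rho_\pi$ glue to a continuous pseudo-character $t:\Gamma_\K\to\T(K^p)$, and $\tr\rho_x=x\circ t$.

\subsection{Central characters}

Let $Z$ be the center of $U$, let $\det:U\to Z$ be the reduced norm, and let $SU$ be its kernel. By Hilbert 90 and Chebotarev, the ideles defining the $T_w^{(2)}$ are dense in $Z(F)\backslash Z(\A_f)/(K^p\cap Z)$. So $Z(\A_f)$ acts through $\T(K^p)$, and each $\Pi_x$ has a central character. For a character $\psi$ of $Z(F)\backslash Z(\A_f)$, let $H_\psi\subset\hat{H}^0(K^p)_E$ be its eigenspace, and let $\T_\psi$ be the quotient of $\T(K^p)$ acting faithfully on it.

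\begin{lem}\label{twist}
For each point $x$ there are a $\psi$ of finite order, a point $x'$ of $\T_\psi$, and a continuous character $\eta$ of $Z(F)\backslash Z(\A_f)/\det K^p$, such that $x$ is the twist of $x'$ by $\eta\circ\det$.
\end{lem}

\begin{proof}
Put $Y=U(F)\backslash U(\A_f)/K^p$, and let $\Delta$ be the torsion-free quotient of $Z(F)\backslash Z(\A_f)/\det K^p$. Since $Z(F)$ is discrete in $Z(\A_f)$, the map $\det$ embeds a small open subgroup $Z_0\subset\prod_{v|p}Z(F_v)$ as an open subgroup of $\Delta$. So $Y\to Y/Z_0\times\Delta$ is injective, and the restriction map on continuous functions is onto.

Let $\T_0$ be the Hecke algebra of $Y/Z_0$. It follows that $\T(K^p)$ is a quotient of the closed subalgebra $\T_1\subset\T_0[[\Delta]]$ generated by the elements $T_w^{(i)}[d_w^i]$, where $d_w\in\Delta$ is the determinant of the double coset $T_w^{(1)}$. This subalgebra contains $z[\det z]$ for every central $z$, hence contains $\OO[[\det Z_0]]$. So $\T_0[[\Delta]]$ is finite over $\T_1$, and $x$ lifts to a point $(x',\eta)$ of it. Finally $Z(\A_f)$ acts on $Y/Z_0$ through a finite group, so $x'$ factors through some $\T_\psi$ with $\psi$ of finite order.
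\end{proof}

Twisting changes $\Pi_x$ and $B(\rho_{x,\vv})$ in the same way. So in proving Theorem \ref{main} we fix $\psi$ of finite order, write $H=H_\psi$ and $\T=\T_\psi$, and take $x$ to be a point of $\T$. Then $\Pi_x=H[\p_x]$. If $\zeta$ is the component of $\psi$ at $v\in S$, then $\det\rho_{x,\vv}=\zeta\epsilon$.

\subsection{The algebra $A$}

The ring $\T$ embeds in the product of the residue fields of its points. So $t$ extends to a $\T$-linear map $A\to\T$, and all trace identities of $2\times2$ matrices hold in $A$. We need two. The first is
\begin{equation}\label{CH}
ab+ba-t(a)b-t(b)a+t(a)t(b)-t(ab)=0.
\end{equation}
For the second, define the \emph{discriminant} of $g_1,\dots,g_4\in\Gamma_\K$ to be $\delta=\det(t(g_ig_j))$, and let $(m_{ij})$ be the adjugate matrix. Cramer's rule gives
\begin{equation}\label{cramer}
\delta a={\sum}_{i,j}\,m_{ij}\,t(ag_j)\,g_i\qquad(a\in A).
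\end{equation}

\begin{lem}\label{azumaya}
\begin{itemize}
\item[(a)] If $\rho_x$ is absolutely irreducible, then some discriminant $\delta_0$ has $x(\delta_0)\neq0$, and $A\otimes_{\T,x}E\simeq\End(\rho_x)$.
\item[(b)] For $v\in S$, the space $H^{SU(F_v)}$ is spanned by finitely many automorphic characters, and every discriminant kills it.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose $g_i$ whose images form a basis of $\End(\rho_x)$. The trace form is nondegenerate, so $x(\delta_0)\ne0$. By (\ref{cramer}) the $g_i$ span $A\otimes_{\T,x}E$.

(b) By strong approximation these functions are invariant under $SU(\A_f)$. So they live on a compact abelian group in which the image of $Z(\A_f)$ has finite index. An automorphic character $\eta\circ\det$ has the reducible Galois representation $\eta\oplus\eta\epsilon$, on which all discriminants vanish.
\end{proof}

\section{The local correspondence}

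From now on $\GL_2$, $\SL_2$, $\PGL_2$ denote the groups of $\Q_p$-points, and $\GG=\Gamma_{\Q_p}$. We write $\Ind$ for unnormalized continuous induction from the upper triangular Borel. Fix a character $\zeta:\Q_p^\times\to\OO^\times$.

\subsection{Colmez's functor}

The locally admissible smooth representations of $\GL_2$ on $\OO$-torsion modules, with central character $\zeta$, form a product of blocks. These correspond to semisimple mod $p$ representations of $\GG$. We fix finitely many blocks, enough to contain the objects under discussion, and take $E$ so large that their simple objects are absolutely irreducible. Let $\CC$ be the Pontryagin dual category. We call $Y\in\CC$ \emph{coadmissible} if $Y^\vee$ is admissible.

Let $R$ be the product of the corresponding pseudo-deformation rings with determinant $\zeta\epsilon$. It is noetherian, and topologically generated by the values of the universal trace $\Tr:\GG\to R$. Let $C$ be the largest $\OO$-torsion-free quotient of $R[[\GG]]$ satisfying the Cayley--Hamilton identity.

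\begin{thm}\label{PT}
For every $p$, Colmez's functor gives an exact covariant functor $\VV$ from $\CC$ to compact $C$-modules, with the following properties.
\begin{itemize}
\item[(1)] $\VV\simeq\Hom_\CC(P,-)$ for a projective $P$ with $\End(P)^{op}=C$. Moreover $\VV(Y)=0$ if and only if $\SL_2$ acts trivially on $Y$.
\item[(2)] $R$ acts naturally on all objects of $\CC$, and $\VV$ is $R$-linear. Both $C$ and the endomorphism ring of a minimal projective generator of $\CC$ are finite over $R$.
\item[(3)] Let $X$ be a compact $\OO[[\GG^{ab}]]$-module. Let the diagonal torus act on $X^\vee$ so that $\mathrm{diag}(a,1)$ is the transpose of $a$ and the center acts by $\zeta$. Put $I(X)=(\Ind X^\vee)^\vee$. Then $\VV(I(X))\simeq X$, naturally in $X$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (1) and (2) are \cite[Theorems 1.2--1.4 and \S1.1]{PT}. For characters, (3) is Colmez's computation \cite[VII.1]{Col}, in the normalization of \cite{Pa1}. Both sides are exact and commute with products, so the general case reduces to the universal deformation of a character. There $\VV(I(X))$ is free of rank one, and is determined by its specializations.
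\end{proof}

By (2), if $Y$ is coadmissible then $\VV(Y)$ is finitely generated over $R$. If in addition an open ideal of $R$ kills $Y$, then $Y$ has finite length.

By (1), $\VV$ has the left adjoint $L=P\ho_C-$. It is $R$-linear, commutes with products, and satisfies $\VV L=\mathrm{id}$. So $\SL_2$ acts trivially on the kernel and cokernel of the counit $L\VV(Y)\to Y$. By adjunction, $L(X)$ has no $\SL_2$-coinvariants.

Let $\ee\subset R$ be the ideal of the finitely many pseudo-characters $\eta+\eta\epsilon$ with $\eta^2=\zeta$. Thus $\dim R/\ee\le1$.

\begin{lem}\label{formal}
\begin{itemize}
\item[(a)] The ideal $\ee$ kills every object of $\CC$ with trivial $\SL_2$-action.
\item[(b)] For $s\in\ee$ and $\phi:\VV(Y)\to\VV(Y')$ there is a map $f:Y\to Y'$, natural in $(Y,Y',\phi)$, with $\VV(f)=s^2\phi$.
\item[(c)] Let $Y\in\CC$ have a commuting action of a compact $p$-adic Lie group $K'$. Suppose $Y$ is finitely generated over $\OO[[\GL_2(\Z_p)\times K']]$, and $R$ acts through a finite $\OO$-algebra. Then $\VV(Y)$ is finitely generated over $\OO[[K']]$.
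\end{itemize}
\end{lem}

\begin{proof}
(a) These objects are the compact modules over a finite flat reduced $\OO$-algebra whose points are the characters $\eta\circ\det$ with $\eta^2=\zeta$. Such a character lies in $\Ind(\eta\otimes\eta)$, which has only scalar endomorphisms. By (3), $R$ acts on it through $\eta+\eta\epsilon$.

(b) By (a), $s$ maps $Y$ into the image of the counit, and multiplication by $s$ on $L\VV(Y)$ factors through this image. Composing gives a map $Y\to L\VV(Y)$. Follow it by $L(\phi)$ and the counit of $Y'$.

(c) We may take $K'$ to be pro-$p$. Then $(Y/\varpi)_{K'}$ has finite length, so $(\VV(Y)/\varpi)_{K'}$ is finite. Apply Nakayama's lemma.
\end{proof}

\subsection{The representations $B(r)$}

For a unitary Banach representation $\Pi$, let $\Pi^d$ be the compact dual of its unit ball. If $\Pi^d\in\CC$, put
$$\Pi^+=\Hom^{cts}_\OO(L\VV(\Pi^d),E),$$
and let $\Pi^-\subset\Pi^+$ be the closed span of the spaces $(g-1)\Pi^+$ for $g\in\SL_2$. These are additive functors of $\Pi$, and $\Pi^+$ has no $\SL_2$-invariants. The counit gives a map $j:\Pi\to\Pi^+$.

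Suppose $\Pi$ is admissible for $\GL_2$ times a $p$-adic Lie group, and $\Pi^{\SL_2}=0$. Then the cokernel of the counit is $\OO$-torsion and finitely generated over an Iwasawa algebra, so a power of $p$ kills it. Hence $j$ is a closed embedding, and
\begin{equation}\label{sandwich}
\Pi^-\subset\Pi\subset\Pi^+.
\end{equation}

Now let $r$ be a two-dimensional representation of $\GG$ with determinant $\zeta\epsilon$, or a character. Choose a lattice $r^\circ$ and put $B^+(r)=\Hom^{cts}_\OO(L(r^\circ),E)$. By Theorem \ref{PT}(2) it is admissible of finite length. Let $B^-(r)=B^+(r)^-$. Since $L$ commutes with products, for any Banach space $W$,
\begin{equation}\label{tensor}
\text{an isogeny $r^\circ\otimes W^d\to\VV(\Pi^d)$ induces }\Pi^\pm\simeq B^\pm(r)\ho W.
\end{equation}

\begin{df}
A two-dimensional $r$ is \underline{exceptional} if $r^{ss}=\eta\oplus\eta\epsilon$ for some $\eta$. It is \underline{of Tate type} if moreover it is non-split and contains $\eta\epsilon$. We put $B(r)=B^-(r)$ if $r$ is of Tate type, and $B(r)=B^+(r)$ otherwise.
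\end{df}

If $r$ is not exceptional, then $B^-(r)=B^+(r)$ by Lemma \ref{formal}(a), and this is the usual correspondent. For irreducible $r$ it is the irreducible representation of \cite{Col,CDP}. For $r$ with quotient $\chi_1$ and subrepresentation $\chi_2$, it is the extension of $\Ind(\chi_2\otimes\chi_1\epsilon^{-1})$ by $\Ind(\chi_1\otimes\chi_2\epsilon^{-1})$ which $\VV$ sends to $r$. For a character $\chi$, (\ref{sandwich}) shows that $B^-(\chi)$ is the infinite-dimensional constituent of $\Ind(\chi\otimes\zeta\chi^{-1})$.

In the exceptional case, twist so that $\eta=\zeta=1$. Then $\GL_2$ acts trivially on $B^+(r)/B^-(r)$, since the action of $R$ excludes the other characters. The same holds for $r=1$ and $r=\epsilon$. Put $J=\Ind(\epsilon\otimes\epsilon^{-1})$. Following \cite{Br}, let $\St^+$ be the space of continuous functions $\Phi:\Q_p^2\setminus0\to E$, modulo constants, such that
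$$\Phi(au)=\Phi(u)+\lambda(a)\quad\text{for some }\lambda\in\Hom^{cts}(\Q_p^\times,E).$$
The subspace where $\lambda=0$ is the continuous Steinberg representation $\St$. Let $c_\lambda\in H^1(\PGL_2,\St)$ be the class of $g\mapsto(g-1)\Phi$. Cohomology is continuous. Cocycles with values in unitary representations are bounded, because $\PGL_2$ is compactly generated.

\begin{lem}\label{exc}
\begin{itemize}
\item[(a)] $B^+(\epsilon)=J$.
\item[(b)] The map $\lambda\mapsto c_\lambda$ is bijective, and $B^+(1)=\St^+$.
\item[(c)] If $r$ is of Tate type, then $\St^+\subset B^+(r)$ and $\dim B^+(r)/B^-(r)\le1$.
\end{itemize}
\end{lem}

\begin{proof}
Since $B^+$ has no invariants, $B^+/B^-$ embeds in $H^1(\PGL_2,B^-)$. Shapiro's lemma gives $H^1(\PGL_2,J)=0$, which proves (a).

It also gives $\dim H^1(\PGL_2,\Ind 1)=2$. The groups $H^1(\PGL_2,E)$ and $H^2(\PGL_2,E)$ vanish, by the action on the tree and Lazard's theorem. So $\dim H^1(\PGL_2,\St)=2$. The group $\SL_2$ is perfect and transitive on $\Q_p^2\setminus0$, so $\St^+$ has no $\SL_2$-invariants. Hence $\lambda\mapsto c_\lambda$ is injective and $\St^+\subset B^+(1)$. Counting dimensions gives (b).

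For (c), the right exactness of $L$ gives $0\to\St^+\to B^+(r)\to J$. The last map is nonzero, as one sees by applying $\VV$, so it maps $B^-(r)$ onto $J$. It remains to show that $B^-(r)\cap\St^+$ is larger than $\St$. If not, $B^-(r)$ is an extension of $J$ by $\St$. The functor of ordinary parts \cite{Em3} is exact on this extension, since $\St/\varpi^n$ is the space of compactly supported functions on a unipotent radical and so is acyclic for its compact subgroups. It gives an extension of two distinct characters of the torus, which splits. By adjunction $B^-(r)$ splits, and then so does $r$, a contradiction.
\end{proof}

{\it Remark.} From socle to cosocle, $B(r)$ has layers $(\St,1,J)$ if $r$ is of Tate type, as in \cite{BE}. It has layers $(J,\St,1^{\oplus2})$ for the opposite non-split extension, and it is $J\oplus\St^+$ if $r$ is split. Conventions in the literature differ by finite-dimensional pieces in the last two cases. Theorem \ref{main} says which one occurs globally.

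\subsection{A depth estimate}

Let $\Lambda$ be the Iwasawa algebra over $\OO$ of the principal congruence subgroup of level $p^2$ in $\SL_2(\Z_p)$, and let $\nn$ be its maximal ideal. Its graded ring is a polynomial ring in four variables. A finitely generated module $Y$ has a dimension, namely the degree of growth of the length $\ell(Y/\nn^nY)$. This dimension does not increase on passing to subquotients, and $\Ext^i_\Lambda(Y,\Lambda)=0$ for $i<4-\dim Y$.

\begin{lem}\label{depth}
Let $M\in\CC$ be finite free over $\Lambda$, and let $\mathfrak{a}\subset R$ be an ideal.
\begin{itemize}
\item[(a)] If $\dim R/\mathfrak{a}\le2$, then $M[\mathfrak{a}]=0$.
\item[(b)] If $\dim R/\mathfrak{a}\le1$ and $\delta\in R$ is injective on $M$, then $(M/\delta M)[\mathfrak{a}]=0$.
\end{itemize}
\end{lem}

\begin{proof}
We claim that a coadmissible $Y$ killed by $\mathfrak{a}$ has $\dim Y\le\dim R/\mathfrak{a}+1$.

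If $\dim R/\mathfrak{a}=0$, then $Y$ has finite length, and the claim is the well-known bound for an irreducible $\pi=Y^\vee$. We recall why it holds for all $p$. Let $W\subset\pi$ be a nonzero finite $\GL_2(\Z_p)$-stable subspace, and put $W^\#=\sum_{m\ge0}\left(\begin{smallmatrix}p^m&\Z_p\\0&1\end{smallmatrix}\right)W$. This is the sum of the translates of $W$ over a half-tree, so it is stable under an Iwahori subgroup. Moreover $\pi=W^\#+gW^\#$ for some $g$ normalizing that subgroup. The dual of $W^\#$ is finitely generated over $(\OO/\varpi)[[\left(\begin{smallmatrix}1&\Z_p\\0&1\end{smallmatrix}\right)]]$ by \cite{Em4}, so it has dimension at most one.

In general, let $u$ lie in the radical of $R$. Then $u^cY\subset\nn Y$ for some $c$. Hence $u^{cn}Y\subset\nn^nY$, and
$$\ell(Y/\nn^nY)\le cn\cdot\ell\big(Y/(uY+\nn^nY)\big).$$
So $\dim Y\le\dim Y/uY+1$. The claim follows by using a system of parameters of $R/\mathfrak{a}$.

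In case (a) we get $\Hom_\Lambda(Y,M)=0$. In case (b) we also get $\Ext^1_\Lambda(Y,M)=0$, so $\Hom_\Lambda(Y,M/\delta M)=0$. Take $Y$ to be the torsion submodule in question.
\end{proof}

\section{Theorem 1 $\Rightarrow$ Theorem 2}

Put $r=\rho_{x,\vv}$. As a $U(F_v)$-representation, $\Pi_x\simeq B(r)\ho W$ with $W\neq0$.

(a) A surjection $r\to\chi_1$ gives $B^+(\chi_1)\subset B^+(r)$, hence $B^-(\chi_1)\subset B^-(r)\subset B(r)$. Conversely, an embedding of the irreducible $B^-(\chi_1)$ in $\Pi_x$ gives one in $B(r)$, by composing with a linear form on $W$. Applying $\VV$ gives a surjection $r\to\chi_1$.

(b) We claim that $B(r)$ has nonzero locally algebraic vectors, and that
$$\dim\Hom(\xi_v\otimes\pi_v,B(r))\le1$$
for $\xi_v$ irreducible algebraic and $\pi_v$ smooth, irreducible and infinite-dimensional. For irreducible $r$ this is \cite[Th\'eor\`emes 0.20 and VI.6.50]{Col}; see \cite[\S1]{CDP} for small $p$. Otherwise write $r^{ss}=\chi_1\oplus\chi_2$, with $\chi_2/\chi_1$ equal to $a\mapsto a^k$ near $1$ and $k\geq1$. Since $H^1_g(\GG,\chi_1/\chi_2)=0$, the character $\chi_1$ is a quotient of $r$, so $B^-(\chi_1)\subset B(r)$. By the computation of \cite[Lemma 1]{CS1}, the locally algebraic vectors of $B^-(\chi_1)$ have exactly one infinite-dimensional constituent, and $B^-(\chi_2)$ has no locally algebraic vectors. This proves the claim.

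So $\Pi_x$ has locally algebraic vectors, and $\rho_x\simeq\rho_\pi$ for some $\pi$. By Theorem \ref{classical}(2) all such $\pi$ have the same $\xi\otimes\pi_p$. Each $\pi_v$ is infinite-dimensional, since $\rho_x$ is irreducible. The formula follows by computing $\Hom(\xi\otimes\pi_p,\Pi_x)$ from Theorem \ref{main} and from Theorem \ref{classical}(1). $\square$

\section{Proof of Theorem 3}

\subsection{Reduction to finite level away from $v$}

Recall that $M=H^d$. Call $K^p$ \emph{small} if its component at some place has torsion-free image in the adjoint group. If $K_1^p\subset K^p$ is small, open and normal, then $M$ is the torsion-free quotient of the $K^p$-coinvariants of the module $M_1$ of level $K_1^p$. It also embeds in $M_1$ by the trace. So the conclusions of this section pass from $M_1$ to $M$, and in this section we assume $K^p$ is small.

Fix $v\in S$, and identify $\Gamma_{\K_{\vv}}=\GG$. Let $K'$ run over the sufficiently small compact open subgroups of $\prod_{u|p,\,u\ne v}U(F_u)$. As a $\GL_2(\Z_p)$-representation, the unit ball of $H^{K'}$ is a finite sum of copies of $\mathcal{C}_\zeta(\GL_2(\Z_p),\OO)$, the continuous functions with central character $\zeta$. So its dual $M_{K'}$ is finite free over $\Lambda$. In particular it has no $\SL_2$-invariants. Moreover $M=\varprojlim M_{K'}$.

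Only finitely many blocks contribute to $M$, since each contributes to the finite set of coinvariants of $M/\varpi$ under an open pro-$p$ subgroup of $\prod_{u|p}U(F_u)$. So $M$ lies in a category $\CC=\CC_v$ as in Section 3.1.

Until Section 5.5 we fix $K'$, and put $N=\VV(M_{K'})$. This is a finitely generated $R$-module with an action of $\T$. It has the same annihilator in $R$ as $M_{K'}$, because $M_{K'}$ has no $\SL_2$-invariants.

\subsection{Density of crystabelline points}

Let $A_v\subset A$ be the image of $\T[\GG]$.

\begin{prop}\label{dense}
The ring $R$ acts on $M$ through a map $R\to\T$ with $\Tr\mapsto t|_\GG$, and $\T[\GG]$ acts on $N$ through $A_v$.
\end{prop}

\begin{proof}
Choose smooth characters $\theta_1\ne\theta_2$ of $\Z_p^\times$ with product $\zeta$, and let $\sigma$ be the corresponding principal series type. Put $\xi_a=\mathrm{Sym}^{2a}\otimes\det^{-a}$. The matrix coefficients of the $\xi_a$, $a\ge0$, span the polynomial functions on $\PGL_2(\Z_p)$, which are dense in the continuous ones. Those of $\sigma$ have no common zero. So the copies of the $\sigma\otimes\xi_a$ span a dense subspace of $H^{K'}$. By Theorem \ref{classical}(1), after extending scalars, so do subrepresentations $\xi_a\otimes\pi_v$ lying in classical eigenspaces, with $\pi_v$ an irreducible principal series of type $\sigma$.

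Let $\Pi_\pi$ be the universal unitary completion of $\xi_a\otimes\pi_v$. It is admissible and irreducible, and $\VV(\Pi_\pi^d)[1/p]$ is a nonzero subquotient of $\rho_{\pi,\vv}$. Indeed, by Theorem \ref{classical}(2), it is $B(\rho_{\pi,\vv})$ if $\rho_{\pi,\vv}$ is irreducible \cite{BB,Col}, and a continuous principal series otherwise \cite[Proposition 2.2.1]{BE}.

By density, $M_{K'}$ embeds $\T[\GL_2]$-linearly in a product of modules $\Pi_\pi^d$. On each of them $\Tr(g)$ acts as $\tr\rho_\pi(g)$. So $\Tr(g)=t(g)$ on $M_{K'}$, and hence on $M$. As $\T$ is compact, the first assertion follows. Applying $\VV$ embeds $N$ in a product of subquotients of the $\rho_{\pi,\vv}$, which gives the second.
\end{proof}

Each $\rho_{x,\vv}$ is now a $C$-module, so we have an $R$-algebra map $C\to A_v$ compatible with traces. Let $\dd\subset R$ be the ideal generated by the discriminants of quadruples in $\GG$. By (\ref{cramer}),
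\begin{equation}\label{conductor}
\dd A\subset A_v.
\end{equation}

\subsection{The ordinary part}

Let $N^{ab}$ be the largest quotient of $N$ on which $\GG$ acts through $\GG^{ab}$. Write $\chi_1(g)$ for the operator by which $g$ acts on it, and put $\chi_2(g)=t(g)-\chi_1(g)$.

\begin{prop}\label{ord}
Let $s\in\ee$. Then $s^2N^{ab}$ is finitely generated over $\OO[[\Z_p^\times]]$, acting through $\chi_1$. For $a\in A$ and $g,h\in\GG$, it is killed by
\begin{equation}\label{relation}
t(agh)-\chi_2(g)t(ah)-\chi_1(h)t(ag)+\chi_2(g)\chi_1(h)t(a).
\end{equation}
\end{prop}

\begin{proof}
Let $O$ be the dual of $\Ord(M_{K'}^\vee)$, the ordinary part for the lower triangular Borel. We let $\chi_1$ act on it through $a\mapsto\mathrm{diag}(a,1)$. By Lemma \ref{formal}(b) and Theorem \ref{PT}(3), there is a $\T$-linear map $f:M_{K'}\to I(N^{ab})$ such that $\VV(f)$ is $s^2$ times the projection. By the adjunction \cite[Theorem 4.4.6]{Em3}, $f$ corresponds to a $\T[\GG^{ab}]$-linear map $O\to N^{ab}$. If $X$ is the image of that map, $f$ factors through $I(X)$. Hence $s^2N^{ab}\subset X$, and it suffices to prove both assertions for $O$.

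The first is \cite[Theorem 3.3.3]{Em3}. For the second, note that $O^\vee$ is the union of the modules $O_n\otimes E/\OO$. Here $O_n$ is the lattice of ordinary forms of trivial weight fixed by $K'$ and by the matrices which are lower unipotent modulo $p^n$. The algebra $\T$ and the torus act semisimply on $O_n[1/p]$, because at most one exponent of a given $\pi_v$, counted with multiplicity, is ordinary. So it is enough to check that (\ref{relation}) kills an eigenform, say with torus character $\theta_1\otimes\theta_2$.

For such a form $\pi_v$ is a quotient of the smooth induction of $\theta_1\otimes\theta_2$. By Theorem \ref{classical}(2) and weak admissibility, $\rho=\rho_{\pi,\vv}$ has the subrepresentation $\chi_2=\theta_2\epsilon$ and the quotient $\chi_1=\theta_1$. Thus $(\rho(g)-\chi_2(g))(\rho(h)-\chi_1(h))=0$. Multiply by $\rho_\pi(a)$ and take the trace.
\end{proof}

\begin{lem}\label{support}
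The set $\Supp_RN\cap V(\dd)$ has dimension at most $2$, and its intersection with $V(p)$ has dimension at most $1$. There is a $\delta\in\dd$ which is injective on $N$ and on $M_{K'}$.
\end{lem}

\begin{proof}
Let $\kappa$ be an algebraic closure of the residue field of a point in this set. All discriminants vanish in $\kappa$, so the pseudo-representation over $\kappa$ is a sum of two characters. These are the only simple $C\otimes_R\kappa$-modules \cite[Theorem 2.12]{Ch}. Hence $N^{ab}\otimes_R\kappa\ne0$. So the set lies in the union of $V(\ee)$ and the supports of the $s^2N^{ab}$, for $s$ in a finite set of generators of $\ee$. The dimension bounds now follow from Proposition \ref{ord}.

Lemma \ref{depth}(a), for $\mathfrak{a}=\dd+\Ann_RN$, gives $M_{K'}[\dd]=0$. So $N[\dd]=0$, and by prime avoidance some $\delta\in\dd$ is injective on $N$. Then $\SL_2$ acts trivially on $M_{K'}[\delta]$, which is therefore zero.
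\end{proof}

By (\ref{conductor}), $A[1/\delta]=A_v[1/\delta]$. So $A$ acts on $N[1/\delta]$, and $AN\subset\delta^{-1}N$. We have to prove the vanishing of
$$Q=AN/N\ \subset\ \delta^{-1}N/N\simeq N/\delta N.$$

\subsection{Vanishing at generic reducible points}

\begin{prop}\label{key}
Let $y$ be a maximal ideal of $R[1/p]$ whose pseudo-character is a sum $\mu_1+\mu_2$ with $\mu_1/\mu_2\ne1,\epsilon^{\pm1}$. Then $Q_y=0$.
\end{prop}

\begin{proof}
Extend scalars so that the $\mu_i$ are defined over $E$. Let $R'$ be the completed local ring at $y$, and let a prime denote $-\otimes_RR'$. By faithful flatness we must show that $A'N'\subset N'$, inside $N'[1/\delta]$.

Choose $\sigma\in\GG$ with $\mu_1(\sigma)\ne\mu_2(\sigma)$. By Hensel's lemma $\sigma=\alpha_1e_1+\alpha_2e_2$ in $C'$, where $\alpha_i\in R'$ lifts $\mu_i(\sigma)$ and $e_1,e_2$ are complementary idempotents of trace one. Taking $b=e_i$ in (\ref{CH}) gives
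$$e_iae_i=t(e_ia)e_i\qquad(a\in A'),$$
and likewise in $C'$.

An $R'$-linear form $l:e_1C'e_2\to E$ defines a continuous representation
$$g\mapsto\begin{pmatrix}\mu_1(g)&l(e_1ge_2)\\0&\mu_2(g)\end{pmatrix}$$
in which $\sigma$ is diagonal. It splits only if $l=0$. By Tate's formulas $\dim H^1(\GG,\mu_1/\mu_2)=1$, so Nakayama's lemma gives $e_1C'e_2=R'\beta$ for some $\beta$. Similarly $e_2C'e_1=R'\gamma$. Thus $C'$ is spanned by $e_1,e_2,\beta,\gamma$, whose discriminant is $-t(\beta\gamma)^2$. So $t(\beta\gamma)$ divides $\delta$ in $R'$. Since $\gamma\beta=t(\beta\gamma)e_2$, it follows that $\beta$ is injective on $e_2N'[1/\delta]$.

Put $N_i=e_iN'$. Then $X=N_1/\beta N_2$ is the quotient of $N'$ by the submodule $\beta N_2\oplus N_2$, and $h\in\GG$ acts on it by the scalar $t(e_1h)$. So $X$ is a quotient of $(N^{ab})'$, on which $\chi_2(\sigma)=\alpha_2$. Some $s\in\ee$ is a unit in $R'$. By Proposition \ref{ord}, $X$ is therefore killed by
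$$t\big(a(\sigma-\alpha_2)(h-t(e_1h))\big)\qquad(a\in A',\ h\in\GG).$$
Now $\sigma-\alpha_2$ is a unit times $e_1$. Take $a=c\in e_2A'e_1$, so that $t(c)=0$. We find that $t(ch)$ kills $X$ for all $h$. By linearity $t(c\beta)$ kills $X$. So for $n\in N_1$,
$$\beta(cn)=t(c\beta)\,n\in\beta N_2.$$
As $\beta$ is injective on $e_2N'[1/\delta]$, we conclude that $cn\in N_2$.

Thus $e_2A'e_1$ preserves $N'$. By symmetry so does $e_1A'e_2$. Finally $e_iA'e_i=\T'e_i$ preserves $N'$.
\end{proof}

\subsection{Vanishing at all points}

By (\ref{conductor}), the support of $Q$ lies in $\Supp N\cap V(\dd)$. Its part in characteristic $p$ has dimension at most one, by Lemma \ref{support}. By Proposition \ref{key}, a maximal ideal of $R[1/p]$ in the support is a sum $\mu_1+\mu_2$ with $\mu_1/\mu_2\in\{1,\epsilon^{\pm1}\}$. Since $\mu_1\mu_2=\zeta\epsilon$, there are finitely many of these. As $R[1/p]$ is Jacobson, the ideal $\mathfrak{a}=\Ann_RQ$ has $\dim R/\mathfrak{a}\le1$. Lemma \ref{depth}(b) now gives
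$$Q\subset(N/\delta N)[\mathfrak{a}]=\VV\big((M_{K'}/\delta M_{K'})[\mathfrak{a}]\big)=0.$$
So $A$ acts on $N$. The resulting action of $\Gamma_\K$ is continuous by (\ref{cramer}), since $\delta:N\to\delta N$ is a homeomorphism.

The rest of Theorem \ref{action} follows from this consequence of (\ref{conductor}):
\begin{center}
\emph{an $A_v$-linear map of $A$-modules is $A$-linear if its target $X$ has $X[\dd]=0$.}
\end{center}
It shows that the action is unique and compatible with change of $K'$. So $A$ acts on $\VV_v(M)=\varprojlim\VV(M_{K'})$. It also shows that this action commutes with $U(F_u)$ for $u|p$, $u\neq v$, and with the normalizer of $K^p$.

Now let $v$ vary. The module $\VV_v(M)=\Hom(P_v,M)$ is closed in a product of copies of $M$. So it lies in $\CC_u$ for the other $u\in S$, and the functors can be iterated. The result $\VV_S(M)$ is the module of continuous equivariant multilinear maps $\prod_{v\in S}P_v\to M$, and does not depend on the order. Applying $\VV_v$ first gives it one action of $A$ for each $v$. That action commutes with $A_u$ for $u\ne v$. Moreover $\VV_S(M)[\dd_u]=0$, because $M[\dd_u]=0$. So it commutes with the whole $u$-th action of $A$. This proves Theorem \ref{action}. $\square$

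{\it Remark.} Let $\mathfrak{m}\subset\T$ be a maximal ideal with absolutely irreducible residual representation. Then some discriminant is a unit, so $A_\mathfrak{m}=\End(\rho_\mathfrak{m})$ for the universal modular deformation $\rho_\mathfrak{m}$. Theorem \ref{action} then gives an integral factorization $\VV_S(M_\mathfrak{m})\simeq(\otimes_{v\in S}\rho_\mathfrak{m})\otimes\mathcal{X}$ over $\T_\mathfrak{m}$, for some $\T_\mathfrak{m}$-module $\mathcal{X}$.

\section{Proof of Theorem 1}

\subsection{Reduction to one place}

The module $M$ is finitely generated over a noetherian Iwasawa algebra. So $\p_xM=\sum u_iM$ for finitely many $u_i\in\p_x$, and $\Pi_x^d$ is the quotient of $M/\p_xM$ by its $p^n$-torsion, for some $n$. By exactness, the actions of Theorem \ref{action} descend to $\VV_{S'}(\Pi_x^d)$ for every $S'\subset S$.

Assume until Section 6.3 that $\rho_x$ is absolutely irreducible. By Lemma \ref{azumaya}, $\Pi_x$ has no $SU(F_v)$-invariants. So (\ref{sandwich}) holds at each $v\in S$. We will prove the following refinement.

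\begin{prop}\label{tight}
Let $v\in S$. As a $U(F_v)$-representation, $\Pi_x=\Pi_x^-$ if $\rho_{x,\vv}$ is of Tate type, and $\Pi_x=\Pi_x^+$ otherwise.
\end{prop}

We first deduce the isomorphism in Theorem \ref{main}(a). Write $S=\{v_1,\dots,v_n\}$. Choose $e\in A$ acting on $\rho_x$ as a nonzero multiple of a rank one idempotent, and let $e^{(i)}$ be $e$ acting through the place $v_i$. Define Banach representations $W_i$ of the factors other than $v_1,\dots,v_i$ by $W_0=\Pi_x$ and
$$W_i^d=e^{(1)}\cdots e^{(i)}\,\VV_{\{v_1,\dots,v_i\}}(\Pi_x^d).$$
Since the actions commute, the $i$-th copy of $A$ acts on $\VV_{v_i}(W_{i-1}^d)$, and the image of $e^{(i)}$ is $W_i^d$. After inverting $p$ this action factors through $\End(\rho_x)$, by Lemma \ref{azumaya}(a). So there is an equivariant isogeny
$$\rho_x^\circ\otimes W_i^d\longrightarrow\VV_{v_i}(W_{i-1}^d).$$
Suppose inductively that $\Pi_x\simeq(\hat{\otimes}_{l<i}B(\rho_{x,\vv_l}))\ho W_{i-1}$. Then $W_{i-1}$ is a direct summand of $\Pi_x$ as a $U(F_{v_i})$-representation. The conclusion of Proposition \ref{tight} passes to direct summands. So (\ref{tensor}) gives $W_{i-1}\simeq B(\rho_{x,\vv_i})\ho W_i$, which completes the induction.

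Each $W_i$ is admissible by Lemma \ref{formal}(c), and we take $W_x=W_n$. In the totally split case it is admissible for the trivial group, hence finite-dimensional. We show that it is nonzero in Section 6.3.

\subsection{Exceptional places}

We prove Proposition \ref{tight}. Put $r=\rho_{x,\vv}$. If $r$ is not exceptional, then $x(\ee)\ne0$. So the counit for $\Pi_x^d$ is an isogeny by Lemma \ref{formal}(a), and we are done.

Suppose $r^{ss}=\eta\oplus\eta\epsilon$. Then $\eta^2=\zeta$, so $\eta$ has finite order. Twist $r$ by $\eta^{-1}$, and the action of $U(F_v)$ on $H$ by $\eta^{-1}\circ\det$. Now $r^{ss}=1\oplus\epsilon$, and $H$ is a representation of $\PGL_2$. Colmez's functor does not see the trivial constituents of $\Pi_x$, and we locate them using Shimura curves.

\begin{prop}\label{CD}
\begin{itemize}
\item[(a)] If $H^1(\PGL_2,H)[\p_x]\ne0$, then $r$ contains $\epsilon$.
\item[(b)] Let $f:\St\to\Pi_x$ be a nonzero equivariant map. The classes $f_*c_\lambda\in H^1(\PGL_2,H)$ vanish for all $\lambda$ if and only if $r$ is split.
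\end{itemize}
\end{prop}

\begin{proof}
{\it Step 1: Passage to a quaternion algebra over $F$.} By Albert's theorem \cite[2.22]{KMRT}, $D=D_0\otimes_F\K$, with $\star$ the product of the canonical involution and complex conjugation. Here $D_0$ is totally definite and split at $v$. The similitude group is $GU=(D_0^\times\times\K^\times)/F^\times$.

Extend $\psi$ to a finite order Hecke character $\tilde\psi$ of $\K$. The subgroup $\A_{\K,f}^\times U(\A_f)$ is open and normal in $GU(\A_f)$. By Hasse's norm theorem it meets $GU(F)$ in $\K^\times U(F)$. So each $\phi\in H$ extends to $GU(\A_f)$ by the rule
$$\gamma zu\mapsto\tilde\psi(z)\phi(u)\qquad(\gamma\in GU(F),\ z\in\A_{\K,f}^\times,\ u\in U(\A_f)),$$
and by zero elsewhere. Restrict this function to $D_0^\times(\A_f)$, and multiply it by $\nu\circ\mathrm{Nrd}$ for a finite order Hecke character $\nu$ of $F$. At a split place $ww^c$, this process twists the action of $\GL_2(\K_w)$ by the $w$-component of the Hecke character $\tilde\psi^c\cdot(\nu\circ N_{\K/F})$. Choose $\nu$ so that the component at $\vv$ is $\eta^{-1}$.

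We obtain a $\PGL_2$-equivariant embedding of $H$ into the space $H_0$ of continuous functions on $D_0^\times(F)\backslash D_0^\times(\A_f)/K_0^pZ_0$. Here $K_0^p$ is a small tame level, and $Z_0\supset F_v^\times$ is the kernel of the new central character, which has finite order. The embedding respects almost all the $T_w^{(i)}$ up to the twist above. It has an equivariant retraction: project to the central character, undo the twist, restrict to $U$, and average over $K^p$. So it is injective on $H^1$.

{\it Step 2: Mumford curves.} Let $\Delta\subset\PGL_2$ be a torsion-free cocompact lattice, hence a free group. Let $\Omega$ be Drinfeld's half-plane, and $\mathcal{M}$ the group of $\Z$-valued measures on $\mathbb{P}^1(\Q_p)$ of total mass zero. By Manin--Drinfeld \cite{MD}, in the form of \cite[\S2]{Da}, the Jacobian of $\Delta\backslash\Omega$ is $\Hom(\Delta,\mathbb{G}_m)/q(\mathcal{M}^\Delta)$. Here $q(m)(g)\in\Q_p^\times$ is the multiplicative integral of $(u-gz)/(u-z)$ against $m$, for any $z\in\Q_{p^2}\setminus\Q_p$. So its Tate module is an extension
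$$0\to\Hom(\Delta,\Z_p(1))\to T_p\to\mathcal{M}^\Delta\otimes\Z_p\to0,$$
whose connecting map sends $m$ to the Kummer class of $q(m)$.

Extend $\lambda$ to $\Q_{p^2}^\times$ and compute $c_\lambda$ using $\Phi(u_0,u_1)=\lambda(u_0-zu_1)$. The resulting cocycle is $g\mapsto\lambda((u-gz)/(u-z))$. Hence $\lambda\circ q(m)$ is the image of $c_\lambda|_\Delta$ under $m:\St\to E$.

{\it Step 3: Uniformization.} Let $D_1$ be obtained from $D_0$ by changing the invariants at $v$ and at one real place. Let $K'$ be compact open in the product of the $D_{0,u}^\times$ over $u|p$, $u\neq v$. Write
$$D_0^\times(F)\backslash D_0^\times(\A_f)/K_0^pZ_0K'=\textstyle\coprod_i\Delta_i\backslash\PGL_2.$$
By \v{C}erednik's theorem \cite{Ce,Va}, the Shimura curve over $F$ for $D_1$ of level $K_0^pZ_0K'D_{1,v}^\times$ becomes $\coprod_i\Delta_i\backslash\Omega$ over the completed maximal unramified extension of $F_v$. This is compatible with change of level and with Hecke correspondences. Tensor the sequences of Step 2 with $\OO$, take the direct limit over $K'$, complete $p$-adically, and invert $p$. By Shapiro's lemma we get an exact sequence
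\begin{equation}\label{monodromy}
0\to H^1(\PGL_2,H_0)(1)\to V\to\Hom_{\PGL_2}(\St,H_0)\to0.
\end{equation}
Here $V$ is the completed $H^1$ of the curves, twisted by $\epsilon$, so $\Gamma_F$ acts continuously on it. The sequence is equivariant for the Hecke operators and for the inertia group $I\subset\GG$, which acts trivially on the right-hand term.

Let $k_1,k_2$ be Kummer cocycles for $p$ and $1+2p$, and let $\lambda_1,\lambda_2$ be the dual basis of $\Hom^{cts}(\Q_p^\times,E)$. If $\tilde f\in V$ lifts $f$, then for $\sigma,\tau\in I$,
\begin{equation}\label{commutator}
(\sigma\tau-\tau\sigma)\tilde f=\sum_{i=1}^2\big[(\epsilon(\sigma)-1)k_i(\tau)-(\epsilon(\tau)-1)k_i(\sigma)\big]\,f_*c_{\lambda_i}.
\end{equation}
At finite level this is Step 2, and it passes to the limit by continuity. The two functions in brackets are linearly independent, because $k_1,k_2$ are independent in $H^1(I,E(1))$.

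{\it Step 4: Conclusion.} Let $V[x]\subset V$ be the eigenspace, for almost all $T_w^{(i)}$, corresponding to $x$ under Step 1. By the Eichler--Shimura relation \cite{Ca} and Chebotarev, each $g\in\Gamma_\K$ satisfies on $V[x]$ its characteristic polynomial in a fixed twist $\rho'$ of $\rho_x$. (Normalizations do not matter, as the dual of $\rho_x$ is one of its twists.) Since $\rho'$ is absolutely irreducible, $V[x]$ is a sum of copies of $\rho'$ \cite{BLR}.

By (\ref{monodromy}), $(\sigma-\epsilon(\sigma))(\tau-1)$ kills $V$ for $\sigma,\tau\in I$. If $V[x]\ne0$, this forces the twist to be trivial on $I$, and forces $r|_I$ to contain $\epsilon$. The eigenlines of $I$ in $r$ are $\GG$-stable. So $r$ contains $\epsilon$, and $r$ splits if and only if $r|_I$ does. This proves (a).

For (b), fix $\sigma_0\in I$ with $\epsilon(\sigma_0)\ne1$. Then $f$ has a unique lift $\tilde f$ fixed by $\sigma_0$. By uniqueness it lies in $V[x]$, which is a sum of copies of $r|_I$. If $r$ is split, all the commutators in (\ref{commutator}) vanish on $V[x]$. If $r$ is non-split, they have no common zero among the nonzero $\sigma_0$-fixed vectors. So (b) follows from (\ref{commutator}).
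\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
By Theorem \ref{action}, Lemma \ref{azumaya}(a) and (\ref{tensor}), we have
$$B^-(r)\ho W\subset\Pi_x\subset B^+(r)\ho W$$
for some Banach space $W$. For $b\in\Pi_x^+$, the cocycle $g\mapsto(g-1)b$ takes values in $\Pi_x$, and defines a class $[b]\in H^1(\PGL_2,H)[\p_x]$.

We claim that $[b]=0$ if and only if $b\in\Pi_x$. Suppose $(g-1)b=(g-1)h$ for some $h\in H$. Then $\p_xh$ consists of invariant vectors. So $\delta_0h\in\Pi_x$, with $\delta_0$ as in Lemma \ref{azumaya}. The vector $x(\delta_0)b-\delta_0h$ of $\Pi_x^+$ is invariant, hence zero. So $b\in\Pi_x$. The converse is clear.

If $r$ does not contain $\epsilon$, every $[b]$ vanishes by Proposition \ref{CD}(a). So $\Pi_x=\Pi_x^+$.

If $r$ is split, then $B^+(r)=J\oplus\St^+$ by Lemma \ref{exc}. Apply Proposition \ref{CD}(b) to the inclusion of $\St\otimes w$, for $0\ne w\in W$. It shows that $\St^+\otimes w\subset\Pi_x$. As $\Pi_x$ is closed, $\Pi_x=\Pi_x^+$.

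If $r$ is of Tate type, suppose $\Pi_x\ne\Pi_x^-$. By Lemma \ref{exc}(c), $\Pi_x$ then contains $B^+(r)\otimes w$ for some $w\neq0$, and hence contains $\St^+\otimes w$. So the inclusion of $\St\otimes w$ kills every $c_\lambda$. This contradicts Proposition \ref{CD}(b).
\end{proof}

\subsection{Non-vanishing, and the reducible points}

We are now in the totally split case, and $x$ is any point of $\T$.

\begin{lem}
$\Pi_x\ne0$.
\end{lem}

\begin{proof}
Let $\mathfrak{r}\subset\T$ be the ideal generated by the radicals of the rings $R_v$. Applying Lemma \ref{formal}(c) at each place in turn shows that $\VV_S(M)/\mathfrak{r}=\VV_S(M/\mathfrak{r}M)$ is finite. By Nakayama's lemma $\VV_S(M)$ is finitely generated over $\T$.

It is also faithful. Indeed, for $v\notin S'$ the module $\VV_{S'}(M)$ embeds in a product of copies of $M$, so it has no $SU(F_v)$-invariants. Hence applying $\VV_v$ does not change its annihilator.

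Therefore $\VV_S(M)\otimes_{\T,x}E\ne0$. This space is $\VV_S(\Pi_x^d)[1/p]$.
\end{proof}

This completes the proof of Theorem \ref{main}(a). For (b), let $\rho_x$ be reducible. If $\Pi_x$ has $SU(F_v)$-invariants for some $v$, it contains a character $\eta\circ\det$ by Lemma \ref{azumaya}(b). Then $\rho_{x,\vv}=\eta_v\oplus\eta_v\epsilon$ for all $v$, and $\eta_v\circ\det$ is a constituent of $B(\rho_{x,\vv})$ by Lemma \ref{exc}(b). So we are done in this case.

Otherwise fix $v$. The space $\VV_v(\Pi_x^d)[1/p]$ is a nonzero module over the finite-dimensional algebra $C\otimes_{R,x}E$, whose simple modules are the characters in $\rho_{x,\vv}$. So for one such character $\chi_v$, the largest $\chi_v$-isotypic quotient is nonzero. By Lemma \ref{formal}(c) it is $\chi_v\otimes W^d[1/p]$, with $W$ an admissible representation of the remaining factors. Hence $B^+(\chi_v)\ho W\subset\Pi_x^+$, and by (\ref{sandwich}),
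$$B^-(\chi_v)\ho W\subset\Pi_x.$$
In particular $W$ embeds in $\Pi_x$, so we can repeat the argument with $W$ at the next place. We end with an embedding $\hat{\otimes}_{v|p}B^-(\chi_v)\subset\Pi_x$. Each $B^-(\chi_v)$ is a constituent of $B(\rho_{x,\vv})$, so this proves (b). $\square$

\end{document}
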